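\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\proj{\mathbb{P}}\def\cO{\mathcal{O}}\def\mI{\mathcal{I}}
\def\mZ{\mathcal{Z}}\def\cT{\mathcal{T}}\def\m{\mathfrak{m}}
\def\PARC{{\rm PAR}_{\C}}\def\PARR{{\rm PAR}_{\R}}
\def\PEXP{{\rm PAREXP}_{\C}}
\def\PSPACE{{\sf PSPACE}}\def\EXPSPACE{{\sf EXPSPACE}}\def\CH{{\sf CH}}
\def\GENUS{\mbox{\sc Genus}}\def\IRREG{\mbox{\sc Irreg}}
\def\TANG{\mbox{\sc Tangent}}\def\DIFF{\mbox{\sc Diff}}
\def\per{{\rm per}}

\title{\Large\bf Parallel Complexity Classes for Numeric Computations:\\
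Arithmetic Genus and Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bf Abstract.\quad} We determine the complexity of the arithmetic genus of a
complex projective variety, given as the zero set of a system of polynomials.
The problem is complete for parallel exponential time in the Blum-Shub-Smale
model over $\C$, and for exponential space in the Turing model. This holds
already for irreducible rational varieties cut out by quadrics. The dimensions
of $H^1(Z,\cO_Z)$ and of the Zariski tangent space are complete for the same
classes. It follows, with no unproved hypothesis, that these invariants are
intractable and do not reduce in polynomial time to counting solutions. In any
fixed positive dimension the arithmetic genus is complete for parallel
polynomial time. B\"urgisser and Cucker asked whether counting connected
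components is hard for parallel polynomial time over $\R$. We show that no
homotopy invariant of semialgebraic sets is, unless the permanent has
polynomial border complexity.
}\end{quote}

\section{Introduction}

B\"urgisser and Cucker~\cite{BC} proposed to classify the numerical invariants
of algebraic geometry by completeness theorems, both in the Blum-Shub-Smale
(BSS) model and in the Turing model. Their list includes the degree, the Euler
characteristic, the number of connected components and the ranks of sheaf
cohomology groups. They proved that the degree and the modified Euler
characteristic are equivalent to counting solutions. Andrews, Garg and
Schost~\cite{AGS} (over $\C$) and Meiburg~\cite{Mei} (over $\R$) have now placed
the discrete counting problems in the counting hierarchy $\CH$; see
also~\cite{AGOS}.

Sheaf cohomology has resisted such a classification. Bach~\cite{Bach} showed
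that it is $\#{\sf P}$-hard. B\"urgisser and Lotz~\cite{BL} raised this to
$\PSPACE$-hardness, already for the Hilbert polynomial of a homogeneous ideal.
The upper bound, from Gr\"obner bases, is exponential space~\cite{KM}. For
smooth equidimensional varieties, given by equations satisfying the Jacobian
criterion, the Hilbert polynomial reduces to counting solutions~\cite{BL}.

We close the gap at its upper end. Moreover, the hard instances are varieties:
the invariants we consider depend only on the zero set of the input, and not on
the ideal it generates.
\medskip

\noindent{\bf 1. The problems}\qquad
Varieties always carry their reduced structure. If $Z\subseteq\proj^n$ has
Hilbert polynomial $P_Z$, then $\chi(\cO_Z)=P_Z(0)$, and the {\em arithmetic
genus} of $Z$ is $(-1)^{\dim Z}(\chi(\cO_Z)-1)$.

\begin{description}
\item{$\GENUS$} ({\em Arithmetic genus})\quad Given homogeneous polynomials,
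compute the arithmetic genus of their projective zero set $Z$.
\item{$\IRREG$} ({\em Irregularity})\quad For the same input, compute
$h^1(\cO_Z)=\dim H^1(Z,\cO_Z)$.
\item{$\TANG$} ({\em Embedding dimension})\quad Given polynomials and a point
$x$ of their affine zero set $Z$, compute $\dim T_xZ$.
\end{description}

\noindent{\bf 2. Completeness results}\qquad
We write $\PARC$ and $\PEXP$ for parallel polynomial and parallel exponential
time over $\C$. Completeness of a numerical invariant is made precise in
Definition~\ref{def:complete}.

\begin{theorem}\label{th:main}
\begin{description}
\item[(i)] $\GENUS$, $\IRREG$ and $\TANG$ are $\PEXP$-complete. Their
restrictions to integer inputs are $\EXPSPACE$-complete. The first two are hard
already for irreducible rational varieties given by quadrics.
\item[(ii)] For each fixed $m\ge1$, the restrictions of $\GENUS$ and $\IRREG$
to varieties of dimension at most $m$ are $\PARC$-complete. On integer inputs
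they are $\PSPACE$-complete.
\end{description}
The upper bounds hold for the whole Hilbert polynomial and for all $h^i(\cO_Z)$.
\end{theorem}

Part~(i) gives unconditional exponential lower bounds
(Corollary~\ref{cor:lower}). In particular, the reduction of~\cite{BL} has no
extension to singular varieties. The proof also shows that isomorphism of
irreducible affine varieties is $\EXPSPACE$-hard (Corollary~\ref{cor:iso}).
\medskip

\noindent{\bf 3. Connected components}\qquad
Counting the connected components of a semialgebraic set is complete for
polynomial space in the Turing model, and for parallel polynomial time in the
additive BSS model. Problem~2 of~\cite{BC} asks whether it is hard for parallel
polynomial time over $\R$. The answer is negative under the conjecture
${\rm VNP}\not\subseteq\overline{\rm VP}$ (see~\cite{Bu}), which says that the
border complexity of the permanent over $\C$ is not polynomially bounded.

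\begin{theorem}\label{th:top}
Let $\beta$ be any integer valued function of semialgebraic sets which depends
only on the homotopy type. If every set in $\PARR$ is decidable in polynomial
time over $\R$ with oracle $\beta$, then the permanent has polynomially bounded
border complexity.
\end{theorem}

The function $\beta$ need not even be computable. It may, for instance, encode
all the Betti numbers.
\medskip

\noindent{\bf 4. Methods and earlier work}\qquad
The hardness proofs pass from circuits to linear systems, then to modules, to
ideals and to varieties. Doubly exponential powers are obtained by a form of the
recursion of Mayr and Meyer~\cite{MM}, which goes back to Lipton; its
homogeneous use is due to Bayer and Stillman~\cite{BSt}. We need it for modules
with arbitrary complex coefficients and give a direct proof. The passage to
varieties uses the Rees-like algebras of McCullough and Peeva~\cite{MP}.
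Chistov~\cite{Ch} and~\cite{MP} showed that prime ideals can require generators
of very high degree. To turn this phenomenon into hardness of a numerical
invariant, we build two varieties whose coordinate rings differ by a module that
we know exactly. Theorem~\ref{th:top} combines the compact approximations of
Gabrielov and Vorobjov~\cite{GV}, a discriminant argument as in~\cite{BV}, and
the perturbed Newton iteration of B\"urgisser~\cite{Bu}.
\medskip

\noindent{\bf 5. Organization of the paper}\qquad
Section~\ref{se:prelim} fixes the model. Section~\ref{se:ideals} encodes parallel
computations by ideals. Theorem~\ref{th:main} is proved over $\C$ in
Section~\ref{se:genus} and for integer inputs in Section~\ref{se:turing}.
Section~\ref{se:top}, which can be read on its own, proves Theorem~\ref{th:top}.
A summary and open problems follow.

\section{Preliminaries about parallel machines}\label{se:prelim}

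For BSS machines we refer to~\cite{BCSS}. As in~\cite{BC}, polynomials are given
in the sparse encoding, with exponents in binary. We write $\mZ(\cdot)$ for zero
sets and $\mI(\cdot)$ for vanishing ideals.

A {\em circuit over $\C$} has inputs, constants, binary gates $+$ and $\times$,
and test gates. A test gate returns $1$ on argument $0$ and returns $0$
otherwise. Divisions can be simulated at a constant factor in depth. A set is
decided in {\em parallel time} $T(n)$ if its characteristic function is computed
by circuits of depth $T(n)$ which use a fixed finite set of constants and are
printed by a Turing machine in space $T(n)$; compare~\cite{KP}. The classes
$\PARC$ and $\PEXP$ correspond to $T(n)=n^{O(1)}$ and $T(n)=2^{n^{O(1)}}$. The
class $\PARR$ is defined with sign tests. Ranks, kernels and univariate gcds of
size $N$ are computable in parallel time $(\log N)^{O(1)}$~\cite{BGH,Mul}.

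Our invariants can have exponentially many digits. We therefore express hardness
by a decision problem.

\begin{definition}\label{def:complete}
For an integer valued invariant $\beta$, let $\DIFF(\beta)$ be the problem of
deciding, given instances $Z,Z'$ and $\delta\in\{-1,0,1\}$, whether
$\beta(Z')-\beta(Z)=\delta$. We call $\beta$ {\em complete} for a class
$\mathcal C$ if its binary expansion is computable with the resources defining
$\mathcal C$, and every set in $\mathcal C$ is decidable in polynomial time with
at most two queries to $\DIFF(\beta)$.
\end{definition}

Over $\C$ this implies that $\beta$ itself is hard for Turing reductions.

\section{Parallel computations and polynomial ideals}\label{se:ideals}

Let $\m=(X_1,\ldots,X_N)$ be the ideal of the origin in $\C[X_1,\ldots,X_N]$.
All our lower bounds come from the next statement.

\begin{theorem}\label{th:ideal}
Let $L\in\PEXP$. From an input $\omega\in\C^n$ one can compute in polynomial
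time polynomials $f_1,\ldots,f_r\in\m$ of degree at most two, including
$X_1X_i$ for $1\le i\le N$, such that the ideal $I=(f_1,\ldots,f_r)$ satisfies
$$
  \omega\in L\iff X_1\notin I .
$$
If $L\in\PARC$, one can also compute $e$ in binary such that $X_i^{e+1}\in I$
for all $i$.
\end{theorem}

We treat both cases together. Let $T=T(n)$ be the parallel time bound for $L$.

\subsection{From circuits to linear systems}

\begin{lemma}\label{le:linear}
There are $Q=2^{O(T)}$, $p=O(n)$, coefficients $\alpha_{\tau\sigma}$ computable
from $\omega$ in polynomial time, and a function $\varphi$ computable in space
$(n+T)^{O(1)}$ with the following property. The system
\begin{equation}\label{eq:lin}
 \sum_{\sigma=1}^3\alpha_{\tau\sigma}\,\xi_{\varphi(n,\tau,\sigma,i)}=0
 \qquad(1\le\tau\le p,\ 0\le i<Q)
\end{equation}
in the unknowns $\xi_0,\ldots,\xi_{Q-1}$ has a solution with $\xi_0\ne0$ if and
only if $\omega\in L$.
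\end{lemma}

\begin{proof}
Unfold the circuit into a binary tree, giving each test gate two copies of its
argument as children. Nodes are addressed by binary words $v$ of length at most
$T$. Attach two unknowns $x_v,y_v$ to each node and impose the equations
$$
\begin{array}{ll}
\mbox{leaf with value $a$:}& y_v=ax_v;\\
\mbox{sum:}& x_{v0}=x_v,\quad x_{v1}=x_v,\quad y_v=y_{v0}+y_{v1};\\
\mbox{product:}& x_{v0}=x_v,\quad x_{v1}=y_{v0},\quad y_v=y_{v1};\\
\mbox{test:}& x_{v0}=y_v,\quad y_{v0}=0,\quad x_v=y_v+y_{v1}.
\end{array}
$$
By induction, a pair $(x_v,y_v)$ extends to a solution of the equations of the
subtree at $v$ if and only if $y_v={\rm val}(v)\,x_v$. Only a test needs
checking. If its argument has value $a$, the conditions are $ay_v=0$ and
$x_v-y_v\in a\C$. They say that $y_v=x_v$ if $a=0$, and that $y_v=0$ otherwise.

At the root add the equation $y_v=x_v$, and let $\xi_0=x_v$. A solution with
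$\xi_0\neq0$ exists if and only if the output is $1$.

Each equation has coefficient vector $(1,-1,-1)$ or $(1,-a,0)$, where $a$ is
$0$, $1$, a constant of the circuit or an input. These are the $p$ types. Pad
each type to $Q$ equations by equations in one additional unknown, which can be
set to zero. The label of a node is found by following its address and
reprinting the circuit when needed. This gives the bound for $\varphi$.
\end{proof}

\subsection{From linear systems to modules}

A {\em counter machine} is deterministic and has two kinds of instructions:
``in state $q$, increment counter $j$ and go to $q'$'', and ``in state $q$, go to
$q'$ if counter $j$ is zero, otherwise decrement it and go to $q''$''. A Turing
machine with space $s$ can be simulated by a fixed counter machine whose
counters stay below $2^{O(s)}$~\cite{FMR}.

Hence we can construct in polynomial time a machine with a fixed number $c$ of
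counters, entry states $E_{\tau\sigma}$ and a halting state $h$ which behaves as
follows. From any configuration $(E_{\tau\sigma};a_1,\ldots,a_c)$ with all
$a_j\le e$, it reaches
$$
  (h;\ \varphi(n,\tau,\sigma,a_1\bmod Q),0,\ldots,0)
$$
without any counter exceeding $e$. Here $e\ge Q$ can be taken to be $2^{2^k}$ if
$L\in\PEXP$ and $2^k$ if $L\in\PARC$, with $k=n^{O(1)}$. Indeed, the machine
clears the counters $2,\ldots,c$, loads $n,\tau,\sigma$, computes $Q$, finds
$a_1\bmod Q$ while counting the first counter down, and evaluates $\varphi$.

Let $R=\C[x_1,\bar x_1,\ldots,x_c,\bar x_c]$. Let $M$ be the $R$-module generated
by the states and by symbols $g_1,\ldots,g_c$, with the following relations,
where $g_0=h$ and $g=g_c$:
\begin{align}
 &\bar x_jq=x_jq' &&\mbox{for each increment,}\label{eq:inc}\\
 &\bar x_j^{\,e}(q-q')=0,\quad x_jq=\bar x_jq''&&\mbox{for each test,}\label{eq:test}\\
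 &\textstyle\sum_\sigma\alpha_{\tau\sigma}E_{\tau\sigma}=0&&(1\le\tau\le p),\label{eq:eqs}\\
 &g_j=\bar x_j^{\,e}g_{j-1}&&(1\le j\le c),\label{eq:g}\\
 &x_jg=\bar x_jg=0&&(1\le j\le c).\label{eq:kill}
\end{align}

\begin{lemma}\label{le:module}
We have $g\ne0$ in $M$ if and only if $\omega\in L$. The same holds in the
quotient of $M$ by all $x_j^{e+1}M$ and $\bar x_j^{\,e+1}M$.
\end{lemma}

\begin{proof}
Grade $M$ by $\Z^c$, giving $x_j$ and $\bar x_j$ the $j$th unit vector as degree
and the states degree zero. Eliminate the $g_j$ by~(\ref{eq:g}). Then $g$ has
degree $(e,\ldots,e)$. The monomials of this degree are the
$q\prod_jx_j^{a_j}\bar x_j^{\,e-a_j}$. They correspond to the configurations
$(q;a)$ with all $a_j\le e$, and $g$ corresponds to $(h;0,\ldots,0)$.

Neither~(\ref{eq:kill}) nor the $(e+1)$th powers have multiples of this degree.
The multiples of~(\ref{eq:inc}) and~(\ref{eq:test}) identify each configuration
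with its successor, whenever both respect the bound $e$. So a linear form on
this component of $M$ is a function $\lambda$ on configurations which is
constant along such steps and satisfies
$\sum_\sigma\alpha_{\tau\sigma}\lambda(E_{\tau\sigma};a)=0$ for all $\tau$ and $a$.

Given $\lambda$, the numbers $\xi_i=\lambda(h;i,0,\ldots,0)$
solve~(\ref{eq:lin}). Conversely, let $\xi$ be a solution. Give a configuration
the value $\xi_i$ if its run respects the bound and halts in
$(h;i,0,\ldots,0)$ with $i<Q$, and the value $0$ otherwise. This defines such a
$\lambda$. In both directions $\lambda(g)=\xi_0$. Now apply
Lemma~\ref{le:linear}.
\end{proof}

\subsection{Elimination of large exponents}

For $e=2^{2^k}$ the presentation of $M$ is too long to write down. Every
relation involving $e$ has the form $a=t^eb$, where $t$ is a variable and $a,b$
are linear combinations of generators. We call these relations {\em long}.

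\begin{lemma}\label{le:root}
Let $M$ be a module over a commutative ring $R$, and let
$a_i=t_i^{d^2}b_i$ be finitely many relations holding in $M$, with $t_i\in R$.
Then $M$ is an $R$-submodule of an $R[u,v]$-module $M'$ such that $uM=vM=0$ and,
for suitable $m_i\in M'$,
\begin{equation}\label{eq:three}
  a_i=u^dm_i,\qquad b_i=v^dm_i,\qquad um_i=t_i^d\,vm_i .
\end{equation}
Conversely, (\ref{eq:three}) implies $a_i=t_i^{d^2}b_i$ in any $R[u,v]$-module.
\end{lemma}

\begin{proof}
Let $M'$ be the direct sum of $M$ and a free $R$-module with basis $n_{ij}$,
$0\le j<d$. Let $u$ and $v$ vanish on $M$, and put
$$
 vn_{ij}=n_{i,j+1}\ \ (j<d-1),\qquad vn_{i,d-1}=b_i,\qquad un_{ij}=t_i^d\,vn_{ij}.
$$
For each $i$, the submodule $M\oplus\bigoplus_jRn_{ij}$ is stable under $u$ and
$v$, and $u=t_i^dv$ on it. Hence $u$ and $v$ commute, and $m_i=n_{i0}$
satisfies~(\ref{eq:three}). The converse holds because $u-t_i^dv$ divides
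$u^d-t_i^{d^2}v^d$.
\end{proof}

Applying this $k$ times turns each long relation into $3^k$ relations with
exponent two. The next lemma describes all of them by $O(k)$ relations.

\begin{lemma}\label{le:short}
For the module $M$ of Lemma~\ref{le:module} with $e=2^{2^k}$, one can compute in
polynomial time a presentation, of degree $O(k)$, of a module $\widehat M$ over
a larger polynomial ring with these properties: $g$ is one of its generators,
every variable annihilates $g$, and $g\ne0$ in $\widehat M$ if and only if
$g\ne0$ in $M$.
\end{lemma}

\begin{proof}
Adjoin variables $u_l,v_l,c_{l1},c_{l2},c_{l3}$ for $1\le l\le k$, and relations
saying that they annihilate $g$. Put $\pi_l=c_{l+1,3}\cdots c_{k3}$. Keep the
relations of $M$ which are not long. Replace each long relation $a=t^eb$ by its
own new generators $A_0,B_0,\ldots,A_k,B_k,C_0,\ldots,C_{k-1}$ and by the
relations
$$
 A_0=a,\qquad B_0=b,\qquad \pi_0(A_k-t^2B_k)=0,
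$$
together with, for $1\le l\le k$,
\begin{align*}
 c_{l1}A_l&=A_{l-1},& c_{l1}B_l&=C_{l-1},& c_{l1}\pi_l(A_k-u_l^2B_k)&=0,\\
 c_{l2}A_l&=B_{l-1},& c_{l2}B_l&=C_{l-1},& c_{l2}\pi_l(A_k-v_l^2B_k)&=0,\\
 c_{l3}A_l&=u_lC_{l-1},& c_{l3}B_l&=v_lC_{l-1}.
\end{align*}

Grade $\widehat M$ by $\Z^k$. The $c_{lj}$ have the unit vector $\epsilon_l$ as
degree, the generators $A_l,B_l,C_l$ have degree
$-(\epsilon_1+\cdots+\epsilon_l)$, and everything else has degree zero. All
relations are homogeneous. For $w\in\{1,2,3\}^l$ let $a_w,b_w,m_w$ be the
products of $c_{1w_1}\cdots c_{lw_l}$ with $A_l,B_l,C_l$, respectively. Define
$t_\emptyset=t$ and, for $|w|=l-1$, $t_{w1}=u_l$, $t_{w2}=v_l$, $t_{w3}=t_w$.

The part $\widehat M_0$ of degree zero is generated over
$R[u_1,v_1,\ldots,u_k,v_k]$ by the old generators and the $a_w,b_w,m_w$. Its
relations are the multiples of degree zero of the defining relations. These are
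the old relations which are not long, $u_lg=v_lg=0$, $a_\emptyset=a$,
$b_\emptyset=b$,
$$
 (a_{w1},b_{w1})=(a_w,m_w),\quad (a_{w2},b_{w2})=(b_w,m_w),\quad
 (a_{w3},b_{w3})=(u_lm_w,v_lm_w)
$$
for $|w|=l-1$, and $a_w=t_w^2b_w$ for $|w|=k$. The relations $c_{lj}g=0$ have no
multiple of degree zero.

Let $(*_l)$ be the statement that $a_w=t_w^{e_l}b_w$ for all $w$ of length $l$,
where $e_l=2^{2^{k-l}}$. Then $(*_l)$ is exactly the system~(\ref{eq:three})
attached to $(*_{l-1})$. In $\widehat M_0$ we have $(*_k)$, hence $(*_0)$. So all
relations of $M$ hold there, and $g=0$ in $M$ implies $g=0$ in $\widehat M$.
Conversely, $k$ applications of Lemma~\ref{le:root} embed $M$ in a module in
which all relations of $\widehat M_0$ are satisfied. So $g\ne0$ in $M$ implies
$g\ne0$ in $\widehat M$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ideal}}

Use the presentation of $\widehat M$ if $L\in\PEXP$, and that of $M$ if
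$L\in\PARC$. Regard the module generators as further variables, and rename
$g$ as $X_1$. Let $I$ be generated by the relations and by all products of two
module generators, squares included. If $L\in\PARC$, add the $x_j^{e+1}$ and
$\bar x_j^{\,e+1}$.

The part of the quotient ring of degree one in the module generators is the
module in question. Hence $X_1\notin I$ if and only if $\omega\in L$. Also
$\m X_1\subseteq I\subseteq\m$.

Finally, compute each monomial that occurs by repeated squaring and
multiplication, with a new variable and a quadratic equation for each product.
This lowers the degrees to two and does not change the quotient ring. Each new
variable is congruent to a nonconstant monomial. Thus $\m X_1\subseteq I$
persists, and we may add the $X_1X_i$ to the generators. For the same reason all
$(e+1)$th powers of variables lie in $I$ when $L\in\PARC$.\hfill$\Box$

\section{Complexity of the arithmetic genus}\label{se:genus}

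We now prove Theorem~\ref{th:main} over $\C$. Let $I$ be as in
Theorem~\ref{th:ideal}. In $S=\C[X_0,\ldots,X_N]$ consider the cubic forms and
ideals
$$
 F_i=X_0^3f_i(X_1/X_0,\ldots,X_N/X_0),\quad G=X_0^2X_1,\quad
 J=(F_1,\ldots,F_r),\quad J'=J+(G).
$$
The module $J'/J$ is generated by $G$ and annihilated by $X_1,\ldots,X_N$.
Moreover, $X_0^\nu G\in J$ for some $\nu$ if and only if $X_1\in I$. Therefore
\begin{equation}\label{eq:T}
 J'/J=\begin{cases}
 \C[X_0]\cdot G\ \mbox{ (free)}&\mbox{if $\omega\in L$,}\\
 \C[X_0]/(X_0^\nu)\cdot G\ \mbox{ for some $\nu\ge0$}&\mbox{if $\omega\notin L$.}
 \end{cases}
\end{equation}
This already proves hardness for Hilbert polynomials of ideals: those of $J$ and
$J'$ agree if and only if $\omega\notin L$.

\subsection{Irreducible varieties}

Let $t$ be a new variable of degree one. Let $Y$ be the image of $\proj^{N+1}$
under the morphism given by the following quartic forms: the monomials $\mu$ of
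degree four in $S[t^2]$, and $tF_1,\ldots,tF_r$. Define $Y'$ in the same way,
with $tG$ added to the list. The monomials separate the orbits of $t\mapsto-t$,
and some $F_i$ is nonzero. So both morphisms are finite and birational, and
$Y,Y'$ are irreducible rational varieties of dimension $N+1$.

\begin{lemma}\label{le:quadrics}
In coordinates $w_\mu,y_i$, the variety $Y$ is the zero set of the quadrics
$$
  w_{\mu_1}w_{\mu_2}-w_{\mu_3}w_{\mu_4}\quad(\mu_1\mu_2=\mu_3\mu_4),
  \qquad y_iy_j-q_{ij}(w),
$$
where $q_{ij}$ is any quadratic form expressing $t^2F_iF_j$ in the monomials
$\mu$. The same holds for $Y'$.
\end{lemma}

\begin{proof}
Call the $X_iX_j$ and $t^2$ {\em basic}. A monomial of degree $2l$ in $S[t^2]$ is
a product of $l$ basic ones. In particular the $q_{ij}$ exist, and the quadrics
vanish on $Y$.

Let $(w,y)$ be a zero. The symmetric matrix $(w_{\kappa\kappa'})$, indexed by
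basic monomials, has rank at most one. So $w_{\kappa\kappa'}=z_\kappa z_{\kappa'}$
for some vector $z$. This product depends only on the monomial $\kappa\kappa'$,
so the matrix $(z_{X_iX_j})$ also has rank at most one. Hence $w$ is the vector
of values of the $\mu$ at some point $(X,t)$. The remaining equations give
$y=\pm(tF_i(X))_i$, and the sign can be absorbed in $t$.
\end{proof}

These equations can be written down in polynomial time. The homogeneous
coordinate ring $B$ of $Y$ is the subalgebra of $S[t]$ generated by the quartic
forms. Separating even and odd powers of $t$, we find for $l\ge1$
$$
  B_l=S[t^2]_{4l}\ \oplus\ t\,\big(J\,S[t^2]\big)_{4l-1}.
$$
The ring $B'\supseteq B$ of $Y'$ has the same description with $J'$, and it is
finite over $B$. The projection $\pi\colon Y'\to Y$ thus gives an exact sequence
\begin{equation}\label{eq:ses}
  0\to\cO_Y\to\pi_*\cO_{Y'}\to\cT\to0,
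\end{equation}
where $\cT$ is the sheaf of $B'/B$. The space $B'_l/B_l$ is spanned by the
products of $tG$ with the forms of degree $2l-2$ in $X_0^2$ and $t^2$. We read
off $\cT$ from~(\ref{eq:T}).

If $\omega\in L$, there are no relations among these forms. Then $\cT$ is the
line bundle of degree $-2$ on a conic, namely the image of the line
$X_1=\cdots=X_N=0$. So $h^0(\cT)=0$ and $h^1(\cT)=1$. If $\omega\notin L$, then
$\dim B'_l/B_l=\lceil\nu/2\rceil$ for large $l$, and $\cT$ has finite length
$\lceil\nu/2\rceil$. Consequently
$$
 \chi(\cO_{Y'})-\chi(\cO_Y)=
 \begin{cases}-1&\mbox{if $\omega\in L$,}\\
 \lceil\nu/2\rceil\ge0&\mbox{if $\omega\notin L$.}\end{cases}
$$
Since $\dim Y=\dim Y'$, one query to $\DIFF(\GENUS)$ decides $L$.

For $\IRREG$, first test whether $G$ is in the linear span of the $F_i$. If it
is, reject. Otherwise $\nu\geq1$ whenever $\omega\notin L$. Both varieties have
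$h^0(\cO)=1$, so~(\ref{eq:ses}) gives the exact sequence
$$
  0\to H^0(\cT)\to H^1(\cO_Y)\to H^1(\cO_{Y'})\to H^1(\cT).
$$
Hence $h^1(\cO_{Y'})-h^1(\cO_Y)$ is $0$ or $1$ if $\omega\in L$, and is negative
otherwise. Two queries decide $L$.

\begin{remark}
Since $G^2\in J$, the map $\pi$ is bijective. Thus $Y$ and $Y'$ are
homeomorphic. They also have the same degree and the same normalization
$\proj^{N+1}$.
\end{remark}

\subsection{Tangent spaces}\label{se:tangent}

Let $A=\C[X_1,\ldots,X_N,W]$ and $\mathfrak n=(X_1,\ldots,X_N,W)$. For an ideal
$K=(k_1,\ldots,k_s)\subseteq\mathfrak n$, let $V(K)$ be the affine variety
defined by $y_iy_j=z\,k_ik_j$, where $z,y_1,\ldots,y_s$ are new variables. It is
the image of $(X,W,t)\mapsto(X,W,t^2,tk_1,\ldots,tk_s)$. So it is irreducible,
with coordinate ring $A[z]\oplus tKA[z]$, where $z=t^2$.

The ideal of the origin is $(\mathfrak n,z)\oplus tKA[z]$, and its square is
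$(\mathfrak n,z)^2\oplus t(\mathfrak n,z)KA[z]$. Hence
$$
  \dim T_0V(K)=N+2+\dim K/\mathfrak nK .
$$
Take $K=IA$ and $K'=K+(WX_1)$, and put $I'=I+(X_1)$. Grading by the degree in
$W$ and using $\m X_1\subseteq I$, we obtain
$$
  K/\mathfrak nK=I/\m I,\qquad K'/\mathfrak nK'=I/\m I\ \oplus\ W\,(I'/I).
$$
So $\dim T_0V(K')-\dim T_0V(K)=\dim I'/I$. This is $1$ if $\omega\in L$ and $0$
otherwise, which proves the hardness of $\TANG$.

\subsection{Curves}

Let $L\in\PARC$. Let $\bar S$ be the quotient of $S$ by the forms
$X_i^{3(e+1)}-X_1^{3(e+1)}$, $2\le i\le N$. They define a union $\Gamma$ of lines
through $(1:0:\cdots:0)$. The ring $\bar S$ is a generically reduced complete
intersection, hence reduced. The forms belong to $I$, so the
dichotomy~(\ref{eq:T}) holds for $J'\bar S/J\bar S$ as well.

Let $C$ be the union of the two images of $\Gamma$ under the maps given by all
cubic monomials followed by $\pm(F_1,\ldots,F_r)$. Define $C'$ likewise, with $G$
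added. In the coordinates of the cubic Veronese embedding, $C$ is the zero set of
the Veronese quadrics, of the equations of $\Gamma$, and of the $y_iy_j-F_iF_j$.
These equations have polynomial sparse size.

The coordinate ring of $C$ is a subalgebra of
$\bar S\times\bar S=\bar S[t]/(t^2-1)$. Its part of degree $l$ is
$\bar S_{3l}\oplus t(J\bar S)_{3l}$. So the Hilbert polynomials of $C'$ and $C$
differ by $1$ if $\omega\in L$, and agree otherwise. Both curves are connected,
since the $F_i$ and $G$ vanish at the vertex of $\Gamma$. Their genus and their
irregularity therefore equal $1-\chi(\cO)$. This proves the hardness in
Theorem~\ref{th:main}(ii).

\subsection{Upper bounds}\label{se:upper}

Consider an input of size $s$. By B\'ezout's inequality, the degrees of all
irreducible components of its zero set add up to at most some $D\ge2$ with
$\log D=s^{O(1)}$. Both lemmas below use known methods; for the first one
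compare~\cite{BSch}.

\begin{lemma}\label{le:trunc}
Let $Z=\mZ(f_1,\ldots,f_r)\subseteq\C^n$. A basis of the space $\mI(Z)_{\le l}$
of polynomials of degree at most $l$ vanishing on $Z$ is computable in parallel
time $(s+\log l)^{O(1)}$.
\end{lemma}

\begin{proof}
Put $b=D(n+l+D)$. For $U\subseteq\{1,\ldots,n\}$ and $a\in\{0,\ldots,b\}^U$
consider the slice $Z\cap\{X_U=a\}$. Let $P$ be the set of points which are
isolated in some slice. We claim that a polynomial $f$ of degree at most $l$
vanishing on $P$ vanishes on $Z$.

Suppose that $f$ does not vanish on a component $Z_1$. Let $X_U$ be a
transcendence basis of its function field. For $j\notin U$, some nonzero
polynomial in $X_U,X_j$ of degree at most $D$ vanishes on $Z_1$. The projection
$Z_1\to\C^U$ is finite and surjective over the set where the leading
coefficients of these polynomials are nonzero. The points of $Z_1$ which lie on
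$\mZ(f)$ or on another component project into a hypersurface of degree at most
$D(l+D)$. In all we must avoid a hypersurface of degree at most $b$, and some
grid point $a$ does so. A point of $Z_1$ above $a$ lies in $P$ and is not a zero
of $f$. This proves the claim.

Equations for the equidimensional parts of a variety can be computed in parallel
polynomial time~\cite{GH}, and so can the elimination of one block of
quantifiers~\cite{FGM}. Apply this to all slices at once. We obtain the
squarefree polynomial $q_j(X_j)$ whose roots are the $j$th coordinates of the
points of $P$. The algebra $\C[X]/(q_1,\ldots,q_n)$ is a product of fields, of
dimension at most $(2^n(b+1)^nD)^n$. So $(f_1,\ldots,f_r,q_1,\ldots,q_n)$ is a
radical ideal, and its zero set lies between $P$ and $Z$. By the claim, its part
of degree at most $l$ is $\mI(Z)_{\le l}$. This is found by linear algebra in
the algebra above.
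\end{proof}

\begin{lemma}\label{le:reg}
Let $Z\subseteq\proj^n$ be a variety of dimension at most $m$, the degrees of
whose components add up to at most $D$. Then its ideal sheaf $\mI_Z$ is
$\rho$-regular for $\rho=D^{(m+2)!}$.
\end{lemma}

\begin{proof}
We show by induction on $m$ that, in addition, $h^0(\cO_Z(j))\le D(j+1)^m$ for
$j\ge0$. For $m=0$, a set of at most $D$ points is $D$-regular. Let $m\ge1$. By
Bertini's theorem, a generic hyperplane section of $Z$ is reduced and satisfies
the hypothesis for $m-1$. The restriction sequence gives
$h^0(\cO_Z(j))\le h^0(\cO_Z(j-1))+D(j+1)^{m-1}$. Since $h^0(\cO_Z)\le D$, the
bound on sections follows.

Put $\rho'=D^{(m+1)!}$. By Mumford's argument~\cite[Lecture~14]{Mum}, if the
ideal sheaf of the section is $\rho'$-regular, then $\mI_Z$ is
$(\rho'+h^1(\mI_Z(\rho'-1)))$-regular. Finally,
$h^1(\mI_Z(\rho'-1))\le h^0(\cO_Z(\rho'-1))\le D\rho'^{\,m}$, and
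$\rho'+D\rho'^{\,m}\le\rho'^{\,m+2}=\rho$.
\end{proof}

Let $B$ be the homogeneous coordinate ring of $Z\subseteq\proj^n$. For
$l\ge\rho$ we have $H^0(\cO_Z(l))=B_l$, and the higher cohomology of $\cO_Z(l)$
vanishes. Lemma~\ref{le:trunc}, applied to the affine cone, describes $B_l$. The
Hilbert polynomial is obtained by interpolation at $\rho,\ldots,\rho+n$. The
Koszul complex of $X_0^\rho,\ldots,X_n^\rho$ resolves $\cO_Z$ by acyclic sheaves.
So the $h^i(\cO_Z)$ are the dimensions of the cohomology of
$$
  B_\rho^{\,\binom{n+1}{1}}\to B_{2\rho}^{\,\binom{n+1}{2}}\to\cdots\to B_{(n+1)\rho}.
$$
For affine $Z$, Lemma~\ref{le:reg} applied to the projective closure shows that
$\mI(Z)_{\le\rho}$ generates $\mI(Z)$. Its differentials at $x$ define $T_xZ$.

All this takes parallel time $(s\,(m+2)!)^{O(1)}$. The bound is polynomial for
fixed $m$, and is $2^{s^{O(1)}}$ for $m=n$. The proof of Theorem~\ref{th:main}
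over $\C$ is complete.\hfill$\Box$

\begin{corollary}\label{cor:lower}
There is $\epsilon>0$ such that none of $\GENUS$, $\IRREG$, $\TANG$ is computable
over $\C$ in sequential or parallel time $O(2^{s^\epsilon})$. In particular, none
of them belongs to ${\rm FP}_{\C}^{\#{\rm P}_{\C}}$.
\end{corollary}

\begin{proof}
We use the degree argument of Cucker~\cite{Cu}. The irreducible hypersurfaces
$\omega_1=\omega_2^{2^{2^n}}$ in $\C^n$ form a set in $\PEXP$. On generic inputs,
an algorithm with time $T$ tests only polynomials of degree $2^{O(T)}$. One of the
nonzero ones must vanish on the hypersurface, since otherwise its generic point
would be rejected. So $T=\Omega(2^n)$. Our reductions take polynomial time, which
gives the first claim. The second follows since
${\rm FP}_{\C}^{\#{\rm P}_{\C}}$ is contained in parallel polynomial
time~\cite{BC}.
\end{proof}

\section{Completeness results in the Turing model}\label{se:turing}

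The circuits of \S\ref{se:upper} use no constants besides $0$ and $\pm1$. On
integer inputs of bit size $\ell$, such a circuit of depth $T$ produces integers
of bit size $O(2^T\ell)$. By recomputing bits when they are needed, it can be
evaluated in space $(T+\log\ell)^{O(1)}$. This gives the upper bounds of
Theorem~\ref{th:main} for integer inputs.

For hardness, let $L$ be in $\EXPSPACE$ or $\PSPACE$ and let $\omega$ be a word.
Use the system~(\ref{eq:lin}) with $Q=2$ and the single type $(1,0,0)$, where
$\varphi=1$ if $\omega\in L$ and $\varphi=0$ otherwise. It has a solution with
$\xi_0\ne0$ if and only if $\omega\in L$. The counter machine loads $\omega$ in
place of $n$, with polynomially many instructions. The rest of the construction
is unchanged, and all coefficients are small integers. This completes the proof
of Theorem~\ref{th:main}.\hfill$\Box$

\medskip
By the space hierarchy theorem, the general problems need space $2^{s^\epsilon}$
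for some $\epsilon>0$ and infinitely many $s$. By~\cite{AGS}, even the arithmetic
genus of curves does not reduce to counting complex solutions unless
$\PSPACE=\CH$.

\begin{corollary}\label{cor:iso}
It is $\EXPSPACE$-hard to decide whether two irreducible affine varieties, given
by integer polynomials, are isomorphic over $\C$.
\end{corollary}

\begin{proof}
Take $V(K)$ and $V(K')$ from \S\ref{se:tangent}. If $\omega\notin L$, then $K=K'$
and they are isomorphic. Let $\omega\in L$. The integral of the constructible
function $x\mapsto\dim T_xV$ with respect to the additive Euler characteristic is
an invariant of $V$. Since $\m X_1\subseteq I$, the two varieties are isomorphic
outside $\{X=0\}$. In both, $\{X=0\}$ is the plane with coordinates $W,z$. The
torus scaling $W$ and $t$ acts on both, and its orbits in this plane have Euler
characteristic zero, except for the origin. So the two integrals differ by
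$\dim T_0V(K')-\dim T_0V(K)=1$.
\end{proof}

\section{Connected components and Betti numbers}\label{se:top}

We prove Theorem~\ref{th:top}. Let $X$ be an $n\times n$ matrix of variables, and
put $w=(X,y)$ and $p=n^2+1$. The hypersurfaces $H=\{y=\per X\}$ form a set in
$\PARR$. We show that a machine which recognizes $H$ must approximate it by
hypersurfaces with short implicit descriptions.

\subsection{Limits of implicit functions}

Let $\mathcal C_s$ be the closure of the set of polynomials in $\C[X]$ of degree
at most $n$ which have straight-line programs of length $s$, with arbitrary
complex constants. This set is constructible, so its Euclidean and Zariski
closures agree. By definition, $\per$ has {\em border complexity} at most $s$ if
it lies in $\mathcal C_s$.

Call a holomorphic function of $X$ on a ball {\em $s$-easy} if its Taylor
polynomial of degree $n$ at every point lies in $\mathcal C_s$. This property is
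preserved by uniform limits. It is also preserved by analytic continuation,
because $\mathcal C_s$ is Zariski closed.

A {\em square system} $P(X,\zeta)$ has as many polynomial equations as unknowns
$\zeta$. A solution is {\em singular} if $\det\partial_\zeta P$ vanishes there.

\begin{lemma}\label{le:limit}
Let $P_j\to P$ be square systems of bounded degree, such that the singular
solutions of each $P_j$ lie above a proper subvariety of $\C^{p-1}$. Let $V$ be a
component of $\mZ(P)$ of dimension $p-1$ which dominates $\C^{p-1}$. Then, above
some ball, a holomorphic branch of $V$ is the uniform limit of nonsingular
solution branches of a subsequence of the $P_j$.
\end{lemma}

\begin{proof}
Choose a closed ball $U$, a branch $\Phi$ of $V$ near $U$, and $\varrho>0$ such
that the tube $\|\zeta-\Phi(X)\|\le\varrho$ above $U$ contains no other zeros of
$P$. By B\'ezout's inequality, the singular solutions of $P_j$ lie above the zero
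set of a nonzero polynomial of bounded degree. Scale it to norm one and pass to a
convergent subsequence. Shrink $U$ so that the limit has no zero in $U$. Then
there are no singular solutions above $U$ for large $j$.

For large $j$ and every $X\in U$, the system $P_j(X,\cdot)$ has no zero on the
boundary of the tube. By Rouch\'e's theorem it has one inside. These zeros form a
finite unramified covering of the interior of $U$, which splits into holomorphic
branches. The branches converge uniformly to $\Phi$, since $P$ is bounded away
from zero on the part of the tube outside any thinner tube.
\end{proof}

Call an irreducible hypersurface of $\C^p$ {\em $s$-presented} if it is the
closure of the projection of an irreducible component of a variety in at most $s$
variables, whose equations are computed by a straight-line program of length $s$.

\begin{proposition}\label{pro:border}
Let $Q_j\to Q\ne0$ be polynomials in $w$ of bounded degree, where $Q_j$ is the
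irreducible equation of an $s$-presented hypersurface. If $Q$ vanishes on $H$,
then $\per$ has border complexity $(sn)^{O(1)}$.
\end{proposition}

\begin{proof}
In this proof, easy means $(sn)^{O(1)}$-easy. Consider first a nonsingular branch
through $(X_0,\zeta_0)$ of a square system $P$ of complexity $s^{O(1)}$. Each
step of the iteration
$\zeta\mapsto\zeta-\partial_\zeta P(X_0,\zeta_0)^{-1}P(X,\zeta)$, started at
$\zeta_0$, gains one order at $X_0$. Truncating a straight-line program at degree
$n$ costs a factor $O(n^2)$. So the coordinates of the branch are easy.

Since $Q$ involves $y$, so does $Q_j$ for large $j$. Fix such a $j$, and let $V$
be the component presenting $\mZ(Q_j)$. After adding generic affine equations we
may assume that $\dim V=p-1$, with $V$ still dominating $\mZ(Q_j)$ and hence
$\C^{p-1}$. Replace the equations by ${\rm codim}\,V$ generic linear
combinations. We obtain a square system $P$ of complexity $s^{O(1)}$, with $y$
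among the unknowns, such that $V$ is a component of $\mZ(P)$.

By Sard's theorem, Lemma~\ref{le:limit} applies to the systems $P-\gamma$ for
generic constant vectors $\gamma\to0$. So one branch $y(X)$ of $Q_j$ is easy. As
$Q_j$ is irreducible, all its branches are easy, with a bound independent of $j$.

Now apply Lemma~\ref{le:limit} to $Q_j\to Q$ and the component $H$. It shows that
$\per$ is easy. Since $\per$ has degree $n$, it equals its Taylor polynomial.
\end{proof}

\subsection{Homotopy types in a family}

We use the following result of Gabrielov and Vorobjov~\cite[Thm.~1.10]{GV}. Let
$S\subseteq\R^m$ be a bounded set defined by a Boolean combination of sign
conditions on polynomials $h_i$. For $1\gg\eta_1\gg\cdots\gg\eta_{2m+2}>0$, the
set $S$ is homotopy equivalent to a compact set defined by a Boolean combination
of the conditions $h_i\ge\pm\eta_l$ and $h_i\le\pm\eta_l$. This set is a union of
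$m+1$ copies of $S$ in which strict inequalities are tightened and equations are
relaxed. In particular, its formula depends only on the formula for $S$.

\begin{proposition}\label{pro:family}
Let $S_w\subseteq\R^m$, for $w\in\R^p$, be defined by a fixed Boolean combination
of sign conditions on real polynomials $h_1(w,x),\ldots,h_r(w,x)$ computed by a
straight-line program of length $s\ge m+r+p$. Then one of the following holds.
\begin{description}
\item[(a)] Every open ball in $\R^p$ centred on $H$ contains another such ball on
which the homotopy type of $S_w$ is constant.
\item[(b)] The border complexity of $\per$ is $s^{O(1)}$.
\end{description}
\end{proposition}

\begin{proof}
Let $K$ be the field generated by the coefficients of the $h_i$. Choose positive
numbers $c_1,\ldots,c_r$ which are algebraically independent over $K$. For each
$j\ge2$ choose positive $\eta_0,\ldots,\eta_{2m+2}$, algebraically independent
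over $K(c_1,\ldots,c_r)$, with $\eta_0<1/j$ and $\eta_l<\eta_{l-1}^j$.

Put $h_0=\|x\|^2$. Apply the construction of~\cite{GV} to
$S_w\cap\{h_0<1/\eta_0\}$, described by $h_0-1/\eta_0$ and the $c_ih_i$. Call the
resulting compact set $T_{w,j}$. For fixed $w$, the parameters $\eta$ for which
the result is homotopy equivalent to $S_w$ form a semialgebraic set, by Hardt's
triviality theorem. By the conic structure at infinity and~\cite{GV}, this set
contains all $\eta$ with $1\gg\eta_0\gg\eta_1\gg\cdots$. Along our sequence, the
sign of any fixed polynomial in $\eta$ is eventually that of its
lexicographically dominant term. Hence
\begin{equation}\label{eq:GV}
 \mbox{for each $w$, the sets $S_w$ and $T_{w,j}$ are homotopy equivalent for
 large $j$.}
\end{equation}

The set $T_{w,j}$ is described by comparing $h_0$ with the {\em levels}
$1/\eta_0\pm\eta_l$, and $h_i$ with the levels $\pm\eta_l/c_i$. Take a set
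$A\subseteq\{0,\ldots,r\}$, an index $i_0\in A$, and one level $\ell_i$ for each
$i\in A$. Consider the complex variety in the variables $(w,x,\lambda)$ given by
\begin{equation}\label{eq:crit}
 h_i(w,x)=\ell_i\ \ (i\in A),\qquad
 \sum_{i\in A}\lambda_i\,{\rm grad}_x\,h_i(w,x)=0,\qquad\lambda_{i_0}=1 .
\end{equation}
Let $\Delta_j\subseteq\C^p$ be the union of the projections of all these
varieties. For $w\in\Q^p$, the critical values of $x\mapsto(h_i(w,x))_{i\in A}$
lie in a proper subvariety defined over $K$. The $\ell_i$ are algebraically
independent over $K$, so $w\notin\Delta_j$. The constructible set $\Delta_j$ is
therefore not dense.

Suppose that a real ball $\Omega$ misses $\Delta_j$. Then the level hypersurfaces
in $\Omega\times\R^m$ are smooth and transversal, and all their intersections
submerge onto $\Omega$. The projection is proper on the part where $h_0$ is at
most its largest level. By Thom's first isotopy lemma, the sets $T_{w,j}$ with
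$w\in\Omega$ are homeomorphic. If this happens for infinitely many $j$,
then~(\ref{eq:GV}) shows that the homotopy type of $S_w$ is constant on $\Omega$.

The number and the degrees of the components of $\overline{\Delta_j}$ are bounded
independently of $j$. To each component assign a polynomial of norm one and of
bounded degree vanishing on it. For a hypersurface take its irreducible equation.
For a component of smaller dimension take a polynomial in $X$ alone. Pass to a
subsequence along which the number of components is constant and all these
polynomials converge.

Suppose that no limit vanishes identically on $H$. The real points of $H$ in a
ball centred on $H$ are Zariski dense in $H$. So this ball contains a closed
ball, centred on $H$, on which no limit has a zero. The smaller ball misses
$\Delta_j$ for infinitely many $j$, and (a) holds.

Otherwise some limit vanishes on $H$. It involves $y$, so it is a limit of
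irreducible equations of hypersurfaces. By~(\ref{eq:crit}) these are
$s^{O(1)}$-presented, and Proposition~\ref{pro:border} gives~(b).
\end{proof}

\subsection{Proof of Theorem~\ref{th:top}}

Let a machine with oracle $\beta$ decide $H$ in polynomial time. We may assume
that it does not divide: it can keep numerators and denominators, and clear
denominators in a query by multiplying with squares. We may also assume that,
before each query, it branches on the bits giving the formula and the exponents.
Once the outcomes of the tests and the answers of the oracle are fixed, every
register holds a polynomial in $w$ of complexity $n^{O(1)}$. The answers enter as
constants.

Fix $n$. We try to construct nested balls $\Omega_0\supseteq\Omega_1\supseteq\cdots$,
centred on $H$, such that all inputs in $\Omega_i$ have the same test outcomes
and answers during the first $i$ steps. This must fail at some step, since each
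ball contains both accepted and rejected inputs.

Suppose that it fails at the test of a polynomial $q$. Then $q$ is nonzero and
vanishes on $H$, for otherwise its sign would be constant on a smaller ball. So
$H$ is a component of $\mZ(q)$ and is $n^{O(1)}$-presented.
Proposition~\ref{pro:border} applies to the constant sequence $y-\per X$.

Suppose that it fails at a query $S_w$. As $\beta$ depends only on the homotopy
type, case~(a) of Proposition~\ref{pro:family} is excluded, and (b) holds.

In both cases $\per$ has border complexity $n^{O(1)}$, with an exponent depending
only on the machine.\hfill$\Box$

\section{Summary and final remarks}

The table gives the class for which each invariant is complete. The first line is
from~\cite{BC}, with the inclusion from~\cite{AGS}.

\begin{center}
\begin{tabular}{lll}
\hline
Invariant & over $\C$ & integer inputs\\
\hline
geometric degree & ${\rm FP}_{\C}^{\#{\rm P}_{\C}}$ &
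  ${\sf FP}^{\sf GCC}\subseteq{\sf FP}^{\CH}$\\
$\GENUS$, $\IRREG$ in dimension $\le m$ & $\PARC$ & $\PSPACE$\\
$\GENUS$, $\IRREG$, $\TANG$ & $\PEXP$ & $\EXPSPACE$\\
\hline
\end{tabular}
\end{center}

On integer inputs, the number of connected components and the genus of curves are
both complete for polynomial space. With arbitrary coefficients they behave
differently. An oracle for the genus decides the equation $y=\per X$ in
polynomial time. No homotopy invariant does so, unless
${\rm VNP}\subseteq\overline{\rm VP}$.

The algorithm for the degree in~\cite{BC} expresses transversality without
computing tangent spaces of the zero set. Corollary~\ref{cor:lower} shows that
these spaces cannot, in general, be computed with the resources available there.

\section{Open problems}

Our answer to Problem~2 of~\cite{BC} is conditional, and we do not settle its
other problems. The following questions arise from our proofs.

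\begin{problem}
Our quadrics cut out $Y$ only as a set. Does $\GENUS$ remain $\EXPSPACE$-hard when
the input is promised to generate a prime ideal? Does it for normal varieties?
\end{problem}

\begin{problem}
In dimension $m$ we use parallel time $(s\,(m+2)!)^{O(1)}$. Is
$2^{O(m)}s^{O(1)}$ enough?
\end{problem}

\end{document}
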